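# The whip equation is well-posed at the critical regularity, and ill-posed below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inextensible string with one fixed and one free end is known to have a unique local solution for data in the weighted Sobolev space $N_4\times N_3$. We prove local well-posedness for large data in the scale-critical space $N_3\times N_2$, in every dimension, with or without gravity. Uniqueness needs no auxiliary space-time norm. The exponent is sharp: norm inflation occurs in $N_m\times N_{m-1}$ for $5/2<m<3$. The main tool is a half-derivative Morawetz estimate at the free end.

## 1. Introduction

Let $d\ge2$ and $g\in\mathbb R^d$. The position $\eta(t,s)\in\mathbb R^d$, $0<s<1$, of the string satisfies
$$\eta_{tt}=(\sigma\eta_s)_s+g,\qquad |\eta_s|=1,\qquad \eta(t,1)=0. \tag{1.1}$$
The tension $\sigma(t,\cdot)$ is the $H^1$ solution of
$$-\sigma_{ss}+|\eta_{ss}|^2\sigma=|\eta_{st}|^2,\qquad \sigma(t,0)=0,\qquad \sigma_s(t,1)=-g\cdot\eta_s(t,1). \tag{1.2}$$
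Put
$$\|f\|_{N_m}^2=\sum_{j=0}^m\int_0^1s^j|f^{(j)}|^2\,ds,\qquad \mathcal X_m=N_m\times N_{m-1}.$$
For noninteger $m$, use complex interpolation between consecutive integers.

### Previous results

Preston [P, Theorem 1.1] proved local existence and uniqueness in $L^\infty_t\mathcal X_4$ when $g=0$. He also showed that smoothness persists while the $\mathcal X_4$ norm stays bounded.

The best result I know is due to Iguchi and Takayama [IT3, Theorem 1.1], building on [IT1, IT2]. They allow gravity under the stability condition $\inf\sigma/s>0$, and obtain unique solutions in $C_t\mathcal X_m$ for integers $m\ge4$. They call $m=4$ the quasilinear regularity threshold.

For a *closed* string, which has no degenerate endpoint, they obtain well-posedness in $H^3\times H^2$ [IT4]. Şengül and Vorotnikov [SV] construct Young measure solutions, without uniqueness.

### New results

Let $\mathcal D\subset\mathcal X_3$ consist of the pairs $(\eta_0,\eta_1)$, with tension $\sigma_0$ given by (1.2), such that
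$$|\eta_0'|=1,\quad \eta_0'\cdot\eta_1'=0,\quad \eta_0(1)=\eta_1(1)=0,\quad (\sigma_0\eta_0')'(1)+g=0,\quad \inf_s\frac{\sigma_0}s>0 .$$
The fourth condition is forced by $\eta_{tt}(t,1)=0$. When $g=0$, the last one holds whenever $\eta_1\ne0$ [P, Lemma 5.2], and the fourth then reads $\eta_0''(1)=0$. If $g=0$ and $\eta_1=0$, the string stays at rest by conservation of energy.

A *solution* is a function $\eta\in C_tN_3\cap C^1_tN_2$ that satisfies (1.1)–(1.2) and has $(\eta,\eta_t)(t)\in\mathcal D$.

**Theorem 1.**

**(a)** Every datum in $\mathcal D$ has a unique maximal solution, on an interval $[0,T^*)$ with $T^*>0$. For $T<T^*$ we have $\sigma_t/s\in L^1(0,T;L^\infty)$.

**(b)** If $T<T^*$, all nearby data in $\mathcal D$ have solutions on $[0,T]$, and the solution map is continuous into $C([0,T];\mathcal X_3)$.

**(c)** For $K\ge1$ and $0<\ell\le\frac14$ there are $\epsilon_*(K)>0$ and $\tau_*(K,\ell)>0$ with the following property. Suppose that $|g|\le K$, $\sigma_0/s\ge1/K$, $\int_0^1(s|\eta_0''|^2+|\eta_1'|^2)\,ds\le K$, and
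$$\int_0^\ell\big(s^3|\eta_0'''|^2+s|\eta_0''|^2+s^2|\eta_1''|^2+|\eta_1'|^2\big)\,ds\le\epsilon_* .$$
Then $T^*\ge\tau_*\|(\eta_0,\eta_1)\|_{\mathcal X_3}^{-2}$.

**(d)** The $\mathcal X_4$ norm cannot blow up before $T^*$. That is, if $T_1<T^*$ and $(\eta,\eta_t)\in L^\infty_{\rm loc}([0,T_1);\mathcal X_4)$, then $(\eta,\eta_t)\in L^\infty(0,T_1;\mathcal X_4)$.

**Theorem 2.** Let $5/2<m<3$ and $\nu>0$, and let $(\eta_0,\eta_1)\in\mathcal D$ satisfy $\eta_0''(1)=0$. There is a datum in $\mathcal D$, within $\nu$ of $(\eta_0,\eta_1)$ in $\mathcal X_m$, whose solution satisfies $\|\eta_t(t)\|_{N_{m-1}}>1/\nu$ at some time $t<\min(\nu,T^*)$.

Theorem 2 applies to every datum in $\mathcal D$ when $g=0$, and to the hanging equilibrium when $g\ne0$.

The top-order part of the $\mathcal X_3$ norm is invariant under the scaling $\eta\mapsto\lambda^{-1}\eta(\lambda^{1/2}t,\lambda s)$ about the free end. Data in $\mathcal D$ need not have a tangent there: a planar string with tangent angle $|\log s|^{1/4}$ near $s=0$ is allowed.

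### Method

Energy estimates require a bound on $\sigma_t/s$, and the $\mathcal X_3$ norm gives no such bound at a fixed time (see [P, §5]). We bound it in $L^1_tL^\infty_s$ instead, using dispersion at the free end.

Several ideas are borrowed. The passage to radial functions on $\mathbb R^4$ is from [P, Proposition 6.2]. We use Bishop's parallel frame [B], which is the radial gauge of wave map theory [St]. Our multiplier refines that of Morawetz [M]. It is a function of the generator of dilations, a device used for local decay by Soffer [So]. Contraction in a weaker norm follows Kato [K].

## 2. Norms and two ODE lemmas

Write $s=r^2$ and $r=e^y$. The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $L^2$ refer to $L^2((0,1),dr)$. A subscript $y$ on a function space refers to the measure $dy$ on $y<0$.

For $0<\lambda\le1$ let $w=w_\lambda=\min(1,r/\lambda)$, and let $w_0=1$. All constants are independent of $\lambda$. Define
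$$\mathcal H=\{f\in H^1(0,1):f(0)=0\},\qquad \|f\|_{\mathcal H}=\|f_r\|,$$
$$\|q\|_{\mathcal M_\lambda}=\|wq\|_\infty+\|wq_y\|_{L^2_y},\qquad \mathcal M=\mathcal M_0 .$$
Then $\mathcal M$ is an algebra. The Hardy and Cauchy–Schwarz inequalities give
$$\|f/r\|+\|r^{-1/2}f\|_\infty\lesssim\|f\|_{\mathcal H},\qquad \|w(qf)_r\|+\|wqf/r\|\lesssim\|q\|_{\mathcal M_\lambda}\|f\|_{\mathcal H}. \tag{2.1}$$

Let $|f|_+$ be the $H^{1/2}_y$ norm of $f$. Let $|f|_-$ be the dual norm, that is, the $H^{-1/2}(\mathbb R,dy)$ norm of the extension by zero. We have $|f|_-\le\|f\|_{L^2_y}$ and $\|f\|_{L^2_y\cap L^4_y}\lesssim|f|_+$.

Elements of $\mathcal M$ multiply $L^2_y$ and $H^1_y$. By interpolation and duality they are multipliers for $|\cdot|_\pm$. For $k\in L^1_y$ put
$$\|k\|_*=\sup_{\|q\|_{\mathcal M}\le1}\Big|\int qk\,dy\Big| .$$
Then
$$\|k\|_*\le\|k\|_{L^1_y},\qquad \|fv\|_*\lesssim|f|_+|v|_- . \tag{2.2}$$

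For $0<\rho\le\frac14$ let $\zeta_\rho(r)=\zeta(r/\rho)$, where $\zeta$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The functions $\zeta_\rho$ and $\sqrt{w_\lambda}$ are uniformly bounded in $\mathcal M$. As $\rho\to0$, $\|\zeta_\rho f\|_{\mathcal H}\to0$ uniformly on compact subsets of $\mathcal H$.

For pairs $X=(X_1,X_2)$ of $\mathbb R^{d-1}$-valued functions, set
$$JX=(X_2,X_1),\qquad LX=\Big(\big(\partial_r-\tfrac3{2r}\big)X_2,\ \big(\partial_r+\tfrac3{2r}\big)X_1\Big).$$

**Lemma 2.1.** If $X,LX\in L^2$, then $X\in\mathcal H$ and $\|X\|_{\mathcal H}\simeq\|LX\|+\|X\|$. The operator $L$ is skew-adjoint on $\{X\in\mathcal H:X_1(1)=0\}$. For $X\in\mathcal H$,
$$|\sqrt w\,X/r|_+\lesssim|\sqrt w\,LX|_-+\|X\|_{\mathcal H},\qquad \|X/r\|_{H^1_y}\lesssim\|LX\|_{L^2_y}+\|X\|_{\mathcal H}. \tag{2.3}$$

*Proof.* Since $r^{-3/2}\notin L^2$,
$$X_1=r^{-3/2}\int_0^r x^{3/2}(LX)_2\,dx,\qquad X_2=r^{3/2}\Big(X_2(1)-\int_r^1x^{-3/2}(LX)_1\,dx\Big).$$
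Hardy's inequalities give the first assertion. Integration by parts then gives the second.

For (2.3), a cutoff reduces us to $X$ supported in $r\le\frac12$. Take $\lambda>0$ and let $\theta=\frac12(\log w)_y\in[0,\frac12]$. Then $v=\sqrt wX_j/r$ lies in $H^1(\mathbb R,dy)$. The corresponding component of $\sqrt wLX$ is $(\partial_y+q)v$, where $q=1\pm\frac32-\theta$.

The function $q$ has constant sign and $\frac12\le|q|\le\frac52$. Hence $(\pm\partial_y+q)^{-1}:L^2\to H^1$ is bounded. By duality $\|v\|_{L^2}\lesssim\|(\partial_y+q)v\|_{H^{-1}}$. Therefore $\|v\|_{H^j}\lesssim\|(\partial_y+q)v\|_{H^{j-1}}$ for $j=\frac12$ and $j=1$. Let $\lambda\to0$ for the unweighted statements. ∎

**Lemma 2.2.** Let $V\ge0$, $\|V\|_{L^1_y}\le K$, $wk\in L^1_y$ and $\mu\in\mathbb R$. The problem
$$-f_{yy}-2f_y+Vf=k,\qquad (f_y+2f)|_{y=0}=\mu \tag{2.4}$$
has a unique solution such that $sf\in H^1(ds)$ vanishes at $s=0$. It satisfies
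$$\|f\|_{\mathcal M_\lambda}\le C_K(\|wk\|_*+|\mu|),\qquad \|f_y\|_\infty\le C_K(\|k\|_{L^1_y}+|\mu|).$$

*Proof.* For $v=sf$ the problem reads
$$-v_{ss}+\frac{V}{4s^2}v=\frac k{4s},\qquad v(0)=0,\qquad v_s(1)=\frac\mu2 .$$
Since $|v|\le\sqrt s\,\|v_s\|_{L^2(ds)}$, the Lax–Milgram lemma applies. Let $\mathsf G_V$ be the solution operator of (2.4) for $\mu=0$. By the maximum principle it preserves positivity, and $|\mathsf G_Vk|\le\mathsf G_0|k|$. Explicitly,
$$\mathsf G_0k(y)=\tfrac12\int\min(1,e^{2(y'-y)})k(y')\,dy',\qquad (\mathsf G_0k)_y=-\int_{-\infty}^ye^{2(y'-y)}k(y')\,dy'.$$

Put $\Gamma(y,y')=\frac{w(y)}{w(y')}\min(1,e^{2(y'-y)})$. As a function of $y'$, it increases to $1$ at $y'=y$ and is nonincreasing afterwards. Also $|\partial_{y'}\Gamma|\le2\Gamma$. Hence $\|\Gamma(y,\cdot)\|_{\mathcal M}\le3$, which gives $\|w\mathsf G_0k\|_\infty\lesssim\|wk\|_*$.

For $y'<y$ we have $\Gamma\le e^{y'-y}$. So for $z\in L^2_y$, the function $y'\mapsto\int_{y'}^0\Gamma(y,y')z(y)\,dy$ has $\mathcal M$ norm $\lesssim\|z\|_{L^2_y}$. By duality, $\|w(\mathsf G_0k)_y\|_{L^2_y}\lesssim\|wk\|_*$. This settles the case $V=0$.

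In general, let $f^0=\mu/2+\mathsf G_0k$. Then $f=f^0-\mathsf G_V(Vf^0)$, and $\Gamma\le1$ gives $\|wf\|_\infty\le(1+K)\|wf^0\|_\infty$. Now apply the case $V=0$ with right side $k-Vf$. ∎

## 3. The equations in a parallel frame

Put $u=\eta_s$, $\sigma=4sa$ and $\Delta=\partial_r^2+\frac3r\partial_r$. Given $\eta(t,1)=0$, the evolution equation in (1.1) is equivalent to
$$u_{tt}=\Delta(au),\qquad (\sigma u)_s|_{s=1}=-g .$$

Complete $u$ to an orthogonal matrix $R=(u,E)$ as follows. Choose $E$ at $(t,r)=(0,1)$. Solve $E_t=-uu_t^TE$ along $r=1$, and then solve $E_r=-uu_r^TE$ in $r$. With $p=E^Tu_r$, $\omega=E^Tu_t$ and $A=E^TE_t$,
$$R^TR_r=\mathsf K=\begin{pmatrix}0&-p^T\\p&0\end{pmatrix},\qquad R^TR_t=\mathsf U=\begin{pmatrix}0&-\omega^T\\ \omega&A\end{pmatrix},\qquad \mathsf U_r=\mathsf K_t+[\mathsf U,\mathsf K]. \tag{3.1}$$
The last identity says $p_t+Ap=\omega_r$ and $A_r=p\omega^T-\omega p^T$. Moreover,
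$$u_{tt}=E(\omega_t+A\omega)-|\omega|^2u,\qquad \Delta(au)=E\big(ap_r+\tfrac3rap+2a_rp\big)+(\Delta a-a|p|^2)u .$$
These computations hold almost everywhere, since $u\in C_tH^2\cap C_t^1H^1$ away from $r=0$.

Set $\phi=r^{3/2}(p,\omega)$ and $\beta=(\beta_\parallel,\beta_\perp)=-\frac12R(t,1)^Tg$. Define
$$\mathcal L\psi=\Big(\big(\partial_r-\tfrac3{2r}\big)\psi_2-A\psi_1,\ \ a\big(\partial_r+\tfrac3{2r}\big)\psi_1+2a_r\psi_1-A\psi_2\Big).$$
We obtain the system
$$\phi_t=\mathcal L\phi,\qquad \phi_1(t,1)=h:=\beta_\perp/a(t,1), \tag{3.2}$$
where the coefficients are determined from $\phi$ and $\beta(0)$ by
$$\begin{gathered}
\dot\beta_\parallel=\phi_2(t,1)\cdot\beta_\perp,\qquad \dot\beta_\perp=-\beta_\parallel\phi_2(t,1),\\
A=-\int_y^0r^{-2}(\phi_1\phi_2^T-\phi_2\phi_1^T)\,dy',\\
a\text{ solves (2.4) with }V=|\phi_1|^2/r,\quad k=|\phi_2|^2/r,\quad \mu=\beta_\parallel .
\end{gathered}\tag{3.3}$$
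Note that $|\beta|=|g|/2$ and $\|V\|_{L^1_y}=\|\phi_1/r\|^2$.

**Correspondence of norms.** We have
$$E\phi=(2r^{5/2}\eta_{ss},\ r^{3/2}\eta_{st}).$$
Thus $\|E\phi\|_{\mathcal H}^2$ is comparable to
$$\int_0^1\big(s^3|\eta_{sss}|^2+s|\eta_{ss}|^2+s^2|\eta_{sst}|^2+|\eta_{st}|^2\big)ds .$$
By Hardy's inequality, this quantity together with the values of $\eta,\eta_s,\eta_t$ at $s=1$ gives an equivalent norm on $\mathcal X_3$. Also $\|E\|_{\mathcal M}\lesssim1+\|\phi/r\|$. Hence $\phi\in\mathcal H$ exactly when $(\eta,\eta_t)\in\mathcal X_3$.

This correspondence is continuous in both directions. Indeed, if the frames converge at $r=1$ and either set of variables converges, then the frames converge boundedly and locally uniformly in $(0,1]$. The product rule, (2.1) and dominated convergence then apply.

Conversely, let $\phi\in C_t\mathcal H$ solve (3.2)–(3.3) with $\inf a>0$. Define $R$ by $R_t=R\mathsf U$ on $r=1$ and by $R_r=R\mathsf K$. Then $R^TR_t$ and $\mathsf U$ solve the same linear ODE in $r$ and agree at $r=1$, so they coincide. If $u$ is the first column of $R$, then $\eta=-\int_s^1u\,ds'$ is a solution. It therefore suffices to study (3.2)–(3.3).

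### Bounds for the coefficients

The quantity that controls the evolution is
$$\mathcal N_\lambda[\phi]=|\sqrt w\,\phi/r|_+^2+|\sqrt w\,\phi_t|_-^2,\qquad \mathcal N=\mathcal N_0 .$$
For $\lambda>0$ it is at most $C\lambda^{-1}(\|\phi\|_{\mathcal H}^2+\|\phi_t\|^2)$. Moreover $\mathcal N_\lambda\lesssim\mathcal N\le\liminf_{\lambda\to0}\mathcal N_\lambda$. Put
$$b_\lambda=\|a_t\|_{\mathcal M_\lambda}+\|a_r\|_{\mathcal M_\lambda}+\|A\|_{\mathcal M_\lambda}.$$

**Lemma 3.1.** Let $\phi\in L^\infty_t\mathcal H\cap W_t^{1,\infty}L^2$, not necessarily a solution. Define $\beta,A,a$ by (3.3), and assume $\|\phi/r\|+|\beta|\le K$. With constants depending only on $K$,
$$\|a\|_{\mathcal M}+\|ra_r\|_\infty+\|rA\|_\infty\lesssim1,\qquad b_\lambda\lesssim\mathcal N_\lambda[\phi]+|\dot\beta|,\qquad \|ra_t\|_\infty\lesssim\|\phi_t\|+|\dot\beta|. \tag{3.4}$$
Let $(\tilde\phi,\tilde\beta)$ be a second such pair, and write $\delta f=f-\tilde f$. Put
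$$D=\|\delta\phi/r\|+|\delta\beta|,\qquad n=\mathcal N[\phi]+\mathcal N[\tilde\phi]+|\partial_t\tilde\beta| .$$
Then
$$\|\delta a\|_{\mathcal M}+\|r\delta a_r\|_\infty+\|r\delta A\|_\infty\lesssim D, \tag{3.5}$$
$$\|\delta a\|_{\mathcal M}+\|\delta\mathcal L\|_{\mathcal H\to L^2}\lesssim n^{1/2}|\delta\phi|_-+|\delta\beta|,\qquad |\delta a(t,1)|\lesssim\|\delta\phi\|+|\delta\beta|, \tag{3.6}$$
$$\begin{aligned}\|(\delta a_t,\delta a_r,\delta A)\|_{\mathcal M}&\lesssim n^{1/2}\mathcal N[\delta\phi]^{1/2}+nD+|\delta\dot\beta|,\\ \|r\delta a_t\|_\infty&\lesssim\|\delta\phi_t\|+|\delta\dot\beta|+(\|\tilde\phi_t\|+|\partial_t\tilde\beta|)D .\end{aligned} \tag{3.7}$$

*Proof.* The first bound in (3.4) follows from Lemma 2.2 and the formula for $A$. The difference $\delta a$ solves (2.4) with potential $V$, with $\mu=\delta\beta_\parallel$, and with
$$k=r^{-1}\big[(\phi_2+\tilde\phi_2)\cdot\delta\phi_2-\tilde a(\phi_1+\tilde\phi_1)\cdot\delta\phi_1\big].$$
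Lemma 2.2 and (2.2), used with $w=1$ and with $w=r$, give the assertions on $\delta a$ in (3.5) and (3.6).

Next, $r\delta A=-\int_y^0e^{y-y'}k_A\,dy'$, where $k_A$ is bilinear in $(\phi,\tilde\phi)/r$ and $\delta\phi$. This gives the rest of (3.5). The duality argument of Lemma 2.2 gives $\|r\delta A\|_{L^2_y}\lesssim\|k_A\|_*$. By (2.1),
$$\|\delta\mathcal L\|_{\mathcal H\to L^2}\lesssim\|\delta a\|_{\mathcal M}+\|r\delta A\|_{L^2_y},$$
and (3.6) follows.

The maps $t\mapsto|\phi_j|^2$ belong to $W^{1,\infty}_tL^1_y$, so we may differentiate the weak form of the equation for $a$. Thus $a_t$ solves (2.4) with
$$k=2r^{-1}(\phi_2\cdot\partial_t\phi_2-a\phi_1\cdot\partial_t\phi_1),\qquad \mu=\dot\beta_\parallel .$$
Here $\|rk\|_{L^1_y}\lesssim\|\phi_t\|$, and $\|wk\|_*\lesssim\mathcal N_\lambda$ for $\lambda>0$. Lemma 2.2 gives both bounds on $a_t$, the case $\lambda=0$ being a limit.

For $a_r$ we have
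$$a_r=\int_{-\infty}^ye^{3(y'-y)}q\,dy',\qquad q=(a|\phi_1|^2-|\phi_2|^2)/r^2,\qquad \|wq\|_{L^2_y}\lesssim\|\sqrt w\phi/r\|_{L^4_y}^2 .$$
Since $w(y)\le e^{y-y'}w(y')$ for $y'<y$, this bounds $a_r$ in $\mathcal M_\lambda$. Since $w$ is nondecreasing,
$$\|A\|_{\mathcal M_\lambda}\lesssim\|\sqrt w\phi/r\|^2_{L^2_y\cap L^4_y}.$$
This proves (3.4).

For (3.7), subtract the formulas for $a_t$, $a_r$ and $A$, and use the same bilinear bounds together with (3.5). The only additional term is the source $-\delta V\,\tilde a_t$ in the equation for $\delta a_t$. It is controlled by (3.4) and $\|\delta V\|_{L^1_y}\lesssim D$. ∎

## 4. The Morawetz estimate

**Proposition 4.1.** Assume $c\ge1/K$ and $\|c\|_{\mathcal M}+\|rc_r\|_\infty\le K$ at each time. Let $Z\in C([0,T];L^2)$ vanish for $r>\frac12$. Suppose $Z_t=cLZ+F$ in distributions, with $rF\in L^1_tL^2$. Then, for $0\le\lambda\le1$,
$$\int_0^T|\sqrt w\,Z|_-^2\,dt\le C_K\Big(\sup_t\|Z\|^2+\int_0^T\big(\|wc_r\|_\infty\|Z\|^2+\|wF\|\,\|Z\|\big)dt\Big).$$

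*Proof.* **Step 1: the multiplier.** For a small absolute constant $\epsilon_1>0$, let
$$\mathfrak m(z)=\frac{z}{z+3/2}\Big(1-\frac{\epsilon_1}{\sqrt{4-z^2}}\Big)=1+\int_{\mathbb R}\kappa(x)e^{-zx}dx,\qquad |\operatorname{Re}z|<\tfrac32 .$$
The two factors are the transforms of
$$\delta_0-\tfrac32e^{-3x/2}1_{x>0}\qquad\text{and}\qquad\delta_0-\tfrac{\epsilon_1}\pi K_0(2|x|),$$
where $K_0$ is the modified Bessel function. So $\kappa=O(|\log|x||)$ and $\kappa'=O(1/|x|)$ near $0$, and both are $O(e^{-3|x|/2})$ at infinity. In particular,
$$\Lambda(x):=e^{|x|}|\kappa(x)|+(e^{|x|}-1)|\kappa'(x)|\in L^1(\mathbb R).$$

On $L^2((0,\infty),dr)$ define
$$\Pi v(r)=v(r)+\int_0^\infty\kappa\big(\log\tfrac r{r'}\big)v(r')\frac{dr'}{\sqrt{rr'}},\qquad PW=(\Pi W_2,\Pi^*W_1).$$
An integral operator of this form with an $L^1$ kernel is bounded, by Young's inequality. So $P$ is bounded and symmetric. In the variable $y$, the operators $\Pi$ and $\Pi^*$ are the Fourier multipliers $\mathfrak m(i\xi+\frac12)$ and $\mathfrak m(-i\xi-\frac12)$.

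We claim that for $W\in H^1(\mathbb R,dy)$ supported in $r<1$, and any measurable $0\le\theta\le\frac12$,
$$\big\langle(L-\tfrac\theta rJ)W,PW\big\rangle\le-c_1|W|_-^2, \tag{4.1}$$
with an absolute constant $c_1>0$. The left side equals
$$\int\Big[(\partial_y-\tfrac32-\theta)W_2\cdot\Pi W_2+(\partial_y+\tfrac32-\theta)W_1\cdot\Pi^*W_1\Big]dy .$$

Put $z=i\xi$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We have
$$\frac{(z+\frac32)(z+\frac12)}{z+2}=z+\frac{3/4}{z+2},\qquad \frac{(z+\frac32)(z-\frac12)}{z+1}=z-\frac{3/4}{z+1},$$
$$\operatorname{Re}\frac{z}{\sqrt{4-(z\pm\frac12)^2}}=\mp\frac1{2\langle\xi\rangle}+O(\langle\xi\rangle^{-2}).$$
So for $\theta=0$, the symbols of the quadratic forms in $W_2$ and $W_1$ are, respectively,
$$-\operatorname{Re}\big[(z+\tfrac32)\mathfrak m(z+\tfrac12)\big]=-\frac{3/2}{\xi^2+4}-\frac{\epsilon_1}{2\langle\xi\rangle}+O(\epsilon_1\langle\xi\rangle^{-2}),$$
$$\operatorname{Re}\big[(z+\tfrac32)\mathfrak m(z-\tfrac12)\big]=-\frac{3/4}{\xi^2+1}-\frac{\epsilon_1}{2\langle\xi\rangle}+O(\epsilon_1\langle\xi\rangle^{-2}).$$

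For the terms containing $\theta$, use the pointwise inequality $-\theta W_2\cdot\Pi W_2\le\frac18|(\Pi-1)W_2|^2$ and its analogue for $W_1$. These add
$$\frac{9/32}{\xi^2+4}\qquad\text{and}\qquad\frac{9/32}{\xi^2+1}$$
to the two symbols, up to $O(\epsilon_1\langle\xi\rangle^{-2})$. For small $\epsilon_1$, both totals are at most $-\epsilon_1/(2\langle\xi\rangle)$. This proves (4.1).

**Step 2: regularization.** By Fatou's lemma we may assume $\lambda>0$. Mollify $Z$ in $y$. The coefficient $ce^{-y}$ and its $y$-derivative are $O(e^{-y})$. Friedrichs' commutator lemma, applied on unit $y$-intervals, therefore shows that the new sources $F^j$ satisfy $rF^j\to rF$ in $L^1_tL^2$.

Since $w\le r/\lambda$, it suffices to prove the estimate for the mollified functions. So assume that $Z$ is supported in $r\le\frac34$, that $Z_y\in C_tL^2$, and hence that $wZ_t\in L^1_tL^2$.

**Step 3: the identity.** Put $\chi=\sqrt w$, $\theta=r\chi_r/\chi\in[0,\frac12]$, $\gamma=\sqrt c$, and $W=\gamma\chi Z\in H^1(\mathbb R,dy)$. With $x=\log(r/r')$ we have $\chi(r')/\chi(r)\le e^{|x|/2}$, so $\chi^{-1}P\chi$ is bounded on $L^2$.

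Therefore $M=\frac12\langle\chi Z,P\chi Z\rangle$ is absolutely continuous, and $M'=\langle wZ_t,\chi^{-1}P\chi Z\rangle$. Now
$$\chi cLZ=\gamma(L-\tfrac\theta rJ)W-\tfrac12c_r\chi JZ .$$
With $\Xi=[\gamma,P]\chi Z\in H^1_y$, this gives
$$M'=\big\langle(L-\tfrac\theta rJ)W,PW\big\rangle+\big\langle(L-\tfrac\theta rJ)W,\Xi\big\rangle+\big\langle w(F-\tfrac12c_rJZ),\chi^{-1}P\chi Z\big\rangle. \tag{4.2}$$
The last term is at most $C(\|wF\|+\|wc_r\|_\infty\|Z\|)\|Z\|$. After integration by parts, the middle term is at most $C\|Z\|\,\|\chi(|\Xi_r|+|\Xi|/r)\|$.

**Step 4: the commutator.** The components of $\Xi$ are
$$\int(\gamma(r)-\gamma(r'))\,\kappa(\pm x)\,\chi(r')Z_j(r')\frac{dr'}{\sqrt{rr'}} .$$
We have $1/w\le1+\lambda/r$, $\chi(r)\chi(r')\le\min(1,\sqrt{rr'}/\lambda)$, and $\sqrt{rr'}\,|x|\le|r-r'|$. Consequently
$$\chi(r)\chi(r')|\gamma(r)-\gamma(r')|\le2\|w\gamma_r\|_\infty|r-r'|\le2\|w\gamma_r\|_\infty\,r(e^{|x|}-1).$$
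Also $\chi(r)\chi(r')|\gamma_r(r)|\le e^{|x|/2}\|w\gamma_r\|_\infty$.

The kernel vanishes on the diagonal, so we may differentiate under the integral. We get
$$\chi\Big(|\Xi_r|+\frac{|\Xi|}r\Big)\le C\|wc_r\|_\infty\int(\Lambda(x)+\Lambda(-x))|Z(r')|\frac{dr'}{\sqrt{rr'}} .$$
So the middle term in (4.2) is at most $C\|wc_r\|_\infty\|Z\|^2$.

Finally, integrate (4.2) in time, and use (4.1), $|M|\lesssim\|Z\|^2$ and $|\chi Z|_-\lesssim|W|_-$. ∎

## 5. The linear problem

Let $T\le1$, and let $a,A$ be given functions such that
$$a\ge1/K,\qquad \|a\|_{\mathcal M}+\|ra_r\|_\infty+\|rA\|_\infty\le K,\qquad A(t,1)=0, \tag{H1}$$
$$\int_0^Tb_0\,dt\le K. \tag{H2}$$
Constants in this section depend only on $K$, unless indicated. Consider
$$\psi_t=\mathcal L\psi+f,\qquad \psi_1(t,1)=h(t),\qquad \psi(0)=\psi^0. \tag{5.1}$$

Put $c=\sqrt a$, $X=(c\psi_1,\psi_2)$, $F=(cf_1,f_2)$ and $Z=cLX$. Direct computation gives
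$$X_t=cLX+BX+F,\qquad BX=\big(\tfrac{c_t}cX_1-AX_1,\ 3c_rX_1-AX_2\big),$$
$$Z_t=cLZ+G,\qquad G=\tfrac{c_t}cZ+cL(BX+F), \tag{5.2}$$
$$\mathcal L\psi=(Z_1/c,\,Z_2)+\big(-A\psi_1,\ \tfrac32a_r\psi_1-A\psi_2\big). \tag{5.3}$$

The next two estimates use only (H1). By (2.1),
$$\|wG\|\lesssim b_\lambda\|\psi\|_{\mathcal H}+\|f\|_{\mathcal H}. \tag{5.4}$$
If $f=0$, then $\zeta_\rho\psi$ solves (5.1) with $h=0$ and source $-\zeta_\rho'(\psi_2,a\psi_1)$. Let $Z^\rho=cL(\zeta_\rho X)$. Since $Z-Z^\rho$ vanishes for $r<\rho$, (2.3) and (5.3) give
$$\mathcal N_\lambda[\psi]\le C|\sqrt w\,Z^\rho|_-^2+C_\rho\|\psi\|_{\mathcal H}^2. \tag{5.5}$$

Call a solution *strong* if it lies in $L^\infty_t\mathcal H\cap W^{1,1}_tL^2$. Put
$$\|X\|_Y=\sup_t\|X\|+\big\||X|_-\big\|_{L^2_t}+\|X(\cdot,1)\|_{L^2_t}.$$

**Proposition 5.1.** Assume (H1) and (H2).

(i) Strong solutions of (5.1) satisfy
$$\|\psi\|_Y\lesssim\|\psi^0\|+\|f\|_{L^1_tL^2}+\|h\|_{L^2_t}.$$
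The same holds with $\mathcal L$ replaced by $cL$. For $cL$, strong solutions exist for a dense set of data. So the solution operator extends by continuity to all data in $L^2\times L^1_tL^2\times L^2_t$. We call its values *generalized solutions*.

(ii) Let $\psi^0\in\mathcal H$, $f\in L^1_t\mathcal H$ and $h\in H^1(0,T)$, with $\psi^0_1(1)=h(0)$ and $f_1(t,1)=0$. Then (5.1) has a unique strong solution, and it lies in $C_t\mathcal H$. The function $Z$ is the generalized solution of (5.2) with boundary value $Z_1(t,1)=c(t,1)h'$, and
$$\sup_t\|\psi\|_{\mathcal H}+\|Z\|_Y\lesssim\|\psi^0\|_{\mathcal H}+\|f\|_{L^1_t\mathcal H}+\|h'\|_{L^2_t}.$$

*Proof.* (i) Let $X_t=cLX+F$ with $X_1(t,1)=h$. The quantity $\mathcal E=\|X\|^2-\int rX_1\cdot X_2\,dr$ is comparable to $\|X\|^2$. Integration by parts gives
$$\mathcal E'\le c\big(2h\cdot X_2-\tfrac12|X|^2\big)\big|_{r=1}+C(1+\|c_r\|_\infty)\|X\|^2+C\|F\|\|X\| .$$
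The boundary term is at most $c(4|h|^2-\frac14|X(t,1)|^2)$. Gronwall's inequality therefore bounds the supremum and the trace in $\|X\|_Y$. Proposition 4.1, applied to $\zeta_{1/4}X$, bounds the remaining term. The same proof allows an extra term $BX$ with $B\in L^1_tL^\infty$, and so covers (5.1).

For existence, take $X(0)$ and $h$ to be test functions, and $F/c\in W^{1,1}_tL^2$. Such data are dense. Subtracting $(rh,0)$ reduces us to $h=0$. Let $\mathsf P_j$ be the spectral projection of $iL$ onto $[-j,j]$, and solve
$$\mathsf P_j(c^{-1}X^j_t)=LX^j+\mathsf P_j(F/c),\qquad X^j(0)=\mathsf P_jX(0),$$
in its range. Differentiating in time gives
$$\tfrac d{dt}\langle c^{-1}X_t^j,X_t^j\rangle=-\langle(c^{-1})_tX^j_t,X^j_t\rangle+2\langle(F/c)_t,X^j_t\rangle .$$
So $X^j_t$ is bounded in $L^\infty_tL^2$, and by the equation so is $LX^j$. A weak limit is a strong solution.

(ii) Take $\hat X\in C_t\mathcal H$ with the initial value $X^0$ corresponding to $\psi^0$, and with $\hat X_1(t,1)=ch$. Put $\hat F=B\hat X+F$. Using (i) and Volterra iteration for the term $(c_t/c)Z$, solve
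$$Z_t=cLZ+\tfrac{c_t}cZ+cL\hat F,\qquad Z_1(t,1)=ch',\qquad Z(0)=cLX^0 .$$
Define $X=X^0+\int_0^t(Z+\hat F)$. Then $(LX-Z/c)_t=0$. Hence $Z=cLX$, and $X\in C_t\mathcal H$ by Lemma 2.1.

For strong approximations $Z^j$ of $Z$, integrating the equation for $Z^j/c$ in time shows that $\int_0^tZ^j$ converges in $\mathcal H$. We may therefore take the trace of $X$. Since $\hat F_1(t,1)=c_th$, we get $X_1(t,1)=ch$. Moreover,
$$\|X(t)\|_{\mathcal H}\lesssim\|X^0\|_{\mathcal H}+\|h'\|_{L^2_t}+\int_0^t\big(\|F\|_{\mathcal H}+b_0\|\hat X\|_{\mathcal H}\big).$$
By (H2), Volterra iteration of $\hat X\mapsto X$ converges to a solution with the stated bound. Uniqueness follows from (i). ∎

## 6. Existence

**Proposition 6.1.** For $K\ge1$ there are $\epsilon_0(K)>0$ and $C_1(K)$ such that, for $0<\epsilon\le\epsilon_0$ and $0<\rho\le\frac14$, the following holds with some $\tau_0(K,\epsilon,\rho)>0$.

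Let $(\phi^0,\beta^0)$ satisfy the boundary condition in (3.2). Let $Q\ge1$, and assume
$$\|\phi^0/r\|+|\beta^0|\le K,\qquad a^0\ge1/K,\qquad \|\zeta_\rho\phi^0\|_{\mathcal H}\le\epsilon^2,\qquad \|\phi^0\|_{\mathcal H}\le Q .$$
Then for $T\le\tau_0Q^{-2}$, the system (3.2)–(3.3) has a solution $\phi\in C([0,T];\mathcal H)$ with
$$\|\phi\|_{\mathcal H}+\|\phi_t\|\le C_1Q,\qquad \int_0^T\mathcal N[\phi]\,dt\le\epsilon^2. \tag{6.1}$$

*Proof.* Let $\mathcal B$ be the set of $\phi\in L^\infty_t\mathcal H\cap W_t^{1,\infty}L^2$ that satisfy (6.1) and $\phi(0)=\phi^0$. Give it the metric
$$\mathsf d(\phi,\tilde\phi)=\big\||\delta\phi|_-\big\|_{L^2_t}+Q^{-1}\|\delta\phi\|_Y .$$
It is complete, by weak lower semicontinuity of the norms in (6.1). Below, $C$ depends only on $K$, and $\tau_0$ is chosen last.

**The map.** For $\phi\in\mathcal B$, define the coefficients by (3.3). Then $|\dot\beta|\le CC_1Q$. Also
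$$\Big|\tfrac d{dt}\|\sqrt w\phi/r\|^2\Big|\lesssim\mathcal N_\lambda ,$$
so $\|\phi/r\|\le2K$ when $\epsilon_0$ is small. By (3.4),
$$\int_0^Tb_0\,dt\le C(\epsilon^2+C_1QT).$$
In particular $a\ge1/(2K)$. So (H1) and (H2) hold with constants depending only on $K$. By (3.4) again, $\|h'\|_{L^2_t}\le CC_1QT^{1/2}\le1$.

Let $\psi=\Phi(\phi)$ solve (5.1) with $f=0$ and $\psi^0=\phi^0$. Proposition 5.1(ii) gives $\|\psi\|_{\mathcal H}+\|\psi_t\|\le CQ$, and this fixes $C_1$. Applied to $\zeta_\rho\psi$, it gives
$$\sup_t\|\zeta_\rho\psi\|_{\mathcal H}+\|Z^\rho\|_Y\le C\epsilon^2+C_\rho TQ\le1. \tag{6.2}$$
By (5.5),
$$\int_0^T\mathcal N[\psi]\,dt\le C\epsilon^4+C_\rho TQ^2\le\epsilon^2 .$$
Thus $\Phi$ maps $\mathcal B$ into itself. The same computation with $a=1$, $A=0$ and $h\equiv\phi_1^0(1)$ shows that $\mathcal B$ is nonempty.

**Contraction.** Let $\mathsf d=\mathsf d(\phi,\tilde\phi)$. The ODE for $\beta$ has a skew matrix, so
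$$|\delta\beta|\le C\int_0^T|\delta\phi(t,1)|\,dt\le CT^{1/2}Q\,\mathsf d .$$
Take $\tau_0\le\epsilon^2$. Then (3.6) gives
$$\int_0^T\big(\|\delta a\|_{\mathcal M}+\|\delta\mathcal L\|_{\mathcal H\to L^2}\big)dt+\|\delta h\|_{L^2_t}\le C\epsilon\,\mathsf d. \tag{6.3}$$
The difference $\delta\psi$ solves (5.1) with source $(\delta\mathcal L)\tilde\psi$ and boundary value $\delta h$. Hence $\|\delta\psi\|_Y\le CQ\epsilon\,\mathsf d$.

The localized difference $\zeta_\rho\delta\psi$ has source
$$(\delta\mathcal L)(\zeta_\rho\tilde\psi)-(0,\ \delta a\,\zeta_\rho'\tilde\psi_1)-\zeta'_\rho(\delta\psi_2,\ a\,\delta\psi_1).$$
Use (6.2), (6.3) and $\|\zeta_\rho'\tilde\psi\|\le C\|\tilde\psi/r\|\le C$. Estimate $(1-\zeta_\rho)\delta\psi$ directly in $L^2_y$. We obtain
$$\big\||\delta\psi|_-\big\|_{L^2_t}\le C\epsilon\,\mathsf d+C_\rho T^{1/2}Q\epsilon\,\mathsf d .$$
So $\Phi$ is a contraction for small $\epsilon_0$ and $\tau_0$. Its fixed point lies in $C_t\mathcal H$ by Proposition 5.1. ∎

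Every datum in $\mathcal D$ satisfies these hypotheses for some $K$, $Q$ and $\rho$. This proves existence in Theorem 1(a). Taking $2\rho=\sqrt\ell$ and using $\|E\|_{\mathcal M}\le C_K$ proves Theorem 1(c).

## 7. Uniqueness, continuity and regularity

In this section, constants may depend on bounds for $|g|$, $1/a$ and $\|\phi\|_{\mathcal H}$.

### 7.1. Every solution has $\int\mathcal N\,dt<\infty$

Let $\phi\in C([0,T];\mathcal H)$ be a solution with $\inf a>0$ and $T\le1$. Then (H1) holds and $\phi_t\in L^\infty_tL^2$. In particular $\int_0^T\mathcal N_\lambda\,dt<\infty$ for $\lambda>0$.

Given $\epsilon>0$, choose $\rho$ with $\sup_t\|\zeta_\rho\phi\|_{\mathcal H}\le\epsilon$. The function $Z^\rho\in C_tL^2$ satisfies (5.2) in distributions. By (5.4) and (3.4), its source obeys
$$\|wG\|\le C\epsilon\,\mathcal N_\lambda+C_\rho .$$
The case $\lambda=1$ shows that $rG\in L^1_tL^2$. Also $\|wc_r\|_\infty\lesssim\mathcal N_\lambda+1$. Proposition 4.1 and (5.5) now give
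$$\int_0^T\mathcal N_\lambda\,dt\le C\epsilon^2\int_0^T\mathcal N_\lambda\,dt+C_\rho ,$$
where $C$ does not depend on $\rho$ or $\lambda$.

Choose $\epsilon$ small, absorb the first term, and let $\lambda\to0$. Thus $\int_0^T\mathcal N\,dt<\infty$. By (3.4), (H2) holds and $\sigma_t/s=4a_t\in L^1_tL^\infty$.

### 7.2. Uniqueness

Let $\phi,\tilde\phi$ be solutions on an interval so short that
$$T\le\epsilon^2,\qquad \int_0^T\mathcal N[\phi]\,dt\le\epsilon^2,\qquad \int_0^T\mathcal N[\tilde\phi]\,dt\le\epsilon^2. \tag{7.1}$$
Put $\iota=\|\delta\phi(0)\|_{\mathcal H}+|\delta\beta(0)|$. As in (6.3), the estimates (3.6) and Proposition 5.1(i) give $\|\delta\phi\|_Y\le C\iota+C\epsilon\|\delta\phi\|_Y$. For small $\epsilon$ we conclude that
$$\|\delta\phi\|_Y+\sup_t|\delta\beta|+\|\delta a\|_{L^1_t\mathcal M}\lesssim\iota. \tag{7.2}$$
By §7.1, condition (7.1) holds on all sufficiently short intervals. This proves uniqueness and completes Theorem 1(a).

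### 7.3. Continuous dependence

Keep the assumption (7.1), and set
$$\Theta=\sup_t\|\delta\phi\|_{\mathcal H}+\Big(\int_0^T\mathcal N[\delta\phi]\,dt\Big)^{1/2}<\infty .$$
By the equations and (3.5), $\|\delta\phi_t\|+|\delta\dot\beta|+D\lesssim\Theta+\iota$. Since $\int_0^T n\,dt\lesssim\epsilon^2$, (3.7) gives
$$\|(\delta a_t,\delta a_r,\delta A)\|_{L^1_t\mathcal M}+\|\delta(ch')\|_{L^2_t}\lesssim\epsilon\Theta+\iota .$$
Integrating $\delta a_t$ in time, and then using the formula for $G$ in (5.2), we also get
$$\sup_t\|\delta a\|_{\mathcal M}+\|\delta G\|_{L^1_tL^2}\lesssim\epsilon\Theta+\iota .$$

Apply Lemma 2.1 to $L\delta X=\delta(Z/c)$, and recover $\delta\phi$ from $\phi=(X_1/c,X_2)$. Recover $\delta\phi_t$ from (5.3). The difference of the lower-order terms in (5.3) has $L^2_y$ norm at most $C(|\delta\phi/r|_++Dn^{1/2})$. Together with (7.2), this gives
$$\Theta\lesssim\|\delta Z\|_Y+\epsilon\Theta+\iota .$$

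Let $Z'$ be a strong solution for the operator $cL$ whose data are within $\nu$ of those of $Z$, in the norm of Proposition 5.1(i). Then $\|Z-Z'\|_Y\lesssim\nu$. The function $\tilde Z-Z'$ is a generalized solution for $\tilde cL$, with the additional source $(\tilde c-c)LZ'$. Applying Proposition 5.1(i) and absorbing $\epsilon\Theta$, we obtain
$$\Theta+\|\delta Z\|_Y\lesssim\iota+\nu+\|\delta a\|_{L^1_tL^\infty}\|Z'\|_{L^\infty_t\mathcal H}. \tag{7.3}$$

Fix $\phi$ and $Z'$, and let $\iota\to0$. By (7.2), $\limsup\Theta\lesssim\nu$. Since $\nu$ is arbitrary, $\Theta\to0$.

A compact piece of an orbit has a neighborhood on which Proposition 6.1 applies with common $K,Q,\epsilon,\rho$, where $\epsilon$ is as small as we wish. So (7.1) holds with a common time step. Finitely many steps prove Theorem 1(b).

### 7.4. Proof of Theorem 1(d)

We first compare norms on $[0,T_1]$. Let $H=\|\phi/r\|_{H^1_y}$. By the equation, (3.4), (2.3) and $\|v\|_{L^2_y}^2\le\|v\|\|v/r\|$,
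$$b_0\lesssim1+H^2\lesssim1+\min(\|Z\|_{\mathcal H},\|L\phi\|_{\mathcal H}).$$
Put $U=r^{3/2}(u_{tr},\Delta u)$. Then $L\phi=E^TU$, and
$$U=E\,L\phi-r^{-3/2}(\phi_1\cdot\phi_2,\ |\phi_1|^2)\,u,\qquad Z=\big(c(L\phi)_1,\ a(L\phi)_2+\tfrac12a_r\phi_1\big).$$
The quadratic term in $U$ has $\mathcal H$ norm $\lesssim H^2$, since $H^1_y$ is an algebra. Therefore
$$1+\|Z\|_{\mathcal H}\simeq1+\|L\phi\|_{\mathcal H}\simeq1+\|U\|_{\mathcal H}\simeq1+\|(\eta,\eta_t)\|_{\mathcal X_4}.$$
The last equivalence follows from Hardy's inequality, with $u_{tr}=2r\eta_{sst}$ and $\Delta u=4s^{-1}(s^2\eta_{ss})_s$. By (5.3), these quantities also bound $\|\phi_t\|_{\mathcal H}$.

Next,
$$\|G\|\lesssim1+H^2\le C_\rho+C\|Z\|_{L^2(0,\rho)}\|Z\|_{\mathcal H}.$$
The factor $\|Z\|_{L^2(0,\rho)}$ is uniformly small on $[0,T_1]$ when $\rho$ is small. Hence (5.2) and Lemma 2.1 give
$$\|Z\|_{\mathcal H}\le C\|Z_t\|+C_\rho. \tag{7.4}$$

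Fix $t_0<T_1$ so close to $T_1$ that the smallness in (7.1) holds on a neighborhood of $[t_0,T_1]$. Let $t_0<t_1<T_1$. By hypothesis $Z$ is a strong solution on $[t_0,t_1]$.

Apply (7.3) on this interval with $\tilde\phi=\phi(\cdot+\tau)$, $Z'=Z$ and $\nu=0$. For small $\tau$ we have $\iota\le C(t_0)\tau$ and $\|\delta a\|_{L^1_tL^\infty}\le C\epsilon^2\tau$. Divide by $\tau$ and let $\tau\to0$:
$$\|Z_t\|_{L^\infty(t_0,t_1;L^2)}\le C(t_0)+C\epsilon^2\|Z\|_{L^\infty(t_0,t_1;\mathcal H)} .$$
For small $\epsilon$, this and (7.4) bound $\|Z\|_{\mathcal H}$ independently of $t_1$. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

Write $m=2+\alpha$, with $\frac12<\alpha<1$. We first make the wave speed very large at one point. We then put a small bend at that point, which the equation converts into a large velocity.

Since $\eta_0''(1)=0$, we have $\phi_1(1)=0$ and $\beta_\perp=0$. Keep the frame at $r=1$ fixed. Then any perturbation of $\phi$ with compact support in $(0,1)$ gives a datum in $\mathcal D$, provided $\inf a>0$.

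By Hardy's inequality and interpolation, the $\mathcal X_m$ distance between two such data is at most
$$C\|\delta(E\phi)\|^{1-\alpha}\|\delta(E\phi)\|_{\mathcal H}^\alpha, \tag{8.1}$$
with $C$ independent of the data. Fix a unit vector $\mathbf e\in\mathbb R^{d-1}$ and $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$.

**Step 1: a large wave speed.** For large $M$ and small $\ell$, add
$$v=M\ell^{1/2}\varphi(r/\ell-2)\,\mathbf e$$
to $\phi_2$. This changes neither the frame nor $V$. By (8.1) it moves the datum by $O(M\ell^{1-\alpha})$.

Let $k=|v|^2/r$. Then $\|k\|_{L^1_y}=c_\varphi M^2$, where $c_\varphi>0$ depends only on $\varphi$. Moreover,
$$\mathsf G_0k=\tfrac12c_\varphi M^2\quad\text{for }r\le\ell,\qquad 0\le\mathsf G_0k\le CM^2\min(1,\ell^2/r^2).$$
By dominated convergence,
$$\|\mathsf G_Vk-\mathsf G_0k\|_\infty\le\|V\mathsf G_0k\|_{L^1_y}\to0\qquad(\ell\to0).$$

We have $|\phi_2+v|^2\ge|\phi_2|^2+\frac12|v|^2-2|\phi_2|^21_{r<3\ell}$. So the new coefficient satisfies
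$$\bar a\ge a+\tfrac12\mathsf G_Vk-o(1)$$
uniformly in $r$. For small $\ell$ we thus obtain a datum $\bar\phi$ in $\mathcal D$, within $\nu/2$ of the original one. Its wave speed at $r_0=\ell$ satisfies
$$c_0:=\bar a(r_0)^{1/2}\ge\tfrac13c_\varphi^{1/2}M .$$
Fix this datum. From now on, $O(\cdot)$ and $o(\cdot)$ refer to a parameter $N\to\infty$ and may depend on $\bar\phi$.

**Step 2: a small bend.** Take the initial value
$$\phi^N(0)=\bar\phi+\big(\nu_1N^{1/2-\alpha}\varphi(N(r-r_0))\,\mathbf e,\ 0\big).$$
Since $(R^N\bar R^T)_r=R^N(\mathsf K^N-\bar{\mathsf K})\bar R^T$, the frame changes uniformly by $O(N^{-1/2-\alpha})$. It also stays bounded in $\mathcal M$. Hence
$$\|\delta(E\phi)\|\le(C\nu_1+o(1))N^{-\alpha},\qquad \|\delta(E\phi)\|_{\mathcal H}\le(C\nu_1+o(1))N^{1-\alpha},$$
with $C$ depending only on $\varphi$. By (8.1) we can choose $\nu_1>0$, *independently of $M$*, so that the datum moves by less than $\nu/2$ for large $N$.

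By (3.5), $a^N(0)\to\bar a$ uniformly. The perturbation vanishes near $r=0$. So Proposition 6.1 applies with $K,\epsilon,\rho$ independent of $N$, and with $Q=O(N^{1-\alpha})$. The solution therefore exists for a time $\gtrsim N^{2\alpha-2}$. This is much longer than $1/N$, because $\alpha>\frac12$.

**Step 3: the rescaled limit.** For $0\le t'\le1/c_0$ put
$$W^N(t',x)=\nu_1^{-1}N^{\alpha-1/2}\big[\phi^N(t'/N,\ r_0+x/N)-\bar\phi(r_0+x/N)\big].$$
By (6.1), $\partial_xW^N$ and $\partial_{t'}W^N$ are bounded in $L^\infty_{t'}L^2_x$. Also $W^N(0)=(\varphi\mathbf e,0)$. So the sequence is precompact for locally uniform convergence.

By (3.4), near $r_0$ we have $a^N_r=O(1)$ and $a^N_t=O(Q)=o(N)$. Hence the rescaled coefficient tends to $c_0^2$ locally uniformly. The lower-order terms of (3.2), and $\partial_r\bar\phi$, are bounded in $L^2(dr)$. After rescaling they contribute $O(N^{\alpha-1})$ in $L^2_x$.

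Every limit therefore solves $\partial_{t'}W_1=\partial_xW_2$ and $\partial_{t'}W_2=c_0^2\partial_xW_1$. By d'Alembert's formula,
$$W_2^N(1/c_0,x)\to\tfrac{c_0}2\big(\varphi(x+1)-\varphi(x-1)\big)\mathbf e .$$

**Step 4: the lower bound.** Let $t_N=1/(c_0N)$ and $r_\pm=r_0\pm1/N$. At time $t_N$, let $\Omega=r^{3/2}\eta^N_{st}=E^N\phi_2^N$.

On $[r_-,r_+]$ the function $\phi^N(t_N)$ is bounded, so $E^N$ varies by $O(1/N)$ there. The function $\bar\phi$ varies by $O(N^{-1/2})$. Therefore
$$|\Omega(r_-)-\Omega(r_+)|=(\nu_1c_0+o(1))N^{1/2-\alpha}.$$

The linear map $\eta_t\mapsto r^{3/2}\eta_{st}$ is bounded from $N_1$ to $L^2$, and from $N_2$ to $H^1(0,1)$. It is thus bounded from $N_{1+\alpha}$ to $H^\alpha(0,1)\subset C^{\alpha-1/2}[0,1]$. It follows that
$$\liminf_{N\to\infty}\|\eta_t^N(t_N)\|_{N_{m-1}}\ge c\,\nu_1M,$$
where $c>0$ depends only on $\alpha$ and $\varphi$. Choose $M$ so that $c\nu_1M>1/\nu$, and then take $N$ large. ∎
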